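\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf The optimal modulus of a $q$-supercongruence with two parameters,\\ and an extension modulo $[n]^4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Wei proved that a truncated very-well-poised series with two free parameters is congruent, modulo $[n]\Phi_n(q)^3$, to a multiple of a truncated ${}_4\phi_3$ series. Using a telescoping identity and the $q$-Saalsch\"utz sum, we determine the largest modulus for which such a congruence holds with a multiplier free of the two parameters. We do this for every truncation point, and also for the corresponding series in base $q^t$. In Wei's situation the optimal modulus is a multiple of $[n]^2\Phi_n(q)^2$, and its degree is quadratic in $n$. We then evaluate Wei's sum modulo $[n]^4$ for every odd $n$.

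\section{Introduction}

Write $(x)_k=x(x+1)\cdots(x+k-1)$ for the shifted factorial. In 2011, Long \cite{Long} showed that, for every prime $p>3$,
\begin{align}
\sum_{k=0}^{(p-1)/2}(4k+1)\frac{(\frac12)_k^4}{k!^4}&\equiv p\pmod{p^4},\label{long-a}\\[3pt]
\sum_{k=0}^{(p-1)/2}(4k+1)\frac{(\frac12)_k^6}{k!^6}&\equiv p\sum_{k=0}^{(p-1)/2}\frac{(\frac12)_k^4}{k!^4}\pmod{p^4}.\label{long-b}
\end{align}
The first of these sharpens the supercongruence (C.2) of Van Hamme \cite{Hamme}.

We use the standard notation
\[
(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i),\qquad (x_1,\dots,x_s;q)_k=\prod_{i=1}^s(x_i;q)_k,\qquad [n]=\frac{1-q^n}{1-q},
\]
and $\Phi_n(q)$ denotes the $n$-th cyclotomic polynomial. Unless values are assigned to them, $c$ and $d$ are indeterminates. For an irreducible $\pi\in\mathbb Q[q]$, let $v_\pi$ be the $\pi$-adic valuation on $\mathbb Q(q,c,d)$, and put $v_m=v_{\Phi_m}$. The congruence $A\equiv B\pmod P$ means that $v_\pi(A-B)\ge v_\pi(P)$ for every irreducible factor $\pi$ of $P$. The only basic hypergeometric summation that we need is the $q$-Saalsch\"utz sum (cf.\ \cite[Appendix (II.12)]{Gasper}), in the form
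\begin{equation}\label{saal}
\sum_{j=0}^k\frac{(q^{-k},aq^k,aq/be;q)_j}{(q,aq/b,aq/e;q)_j}q^j
=\frac{(b,e;q)_k}{(aq/b,aq/e;q)_k}\bigg(\frac{aq}{be}\bigg)^k.
\end{equation}

For an integer $M\ge0$, set
\begin{align*}
S_M&=S_M(q)=\sum_{k=0}^M[4k+1]\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4},\\[3pt]
T_M&=T_M(q;c,d)=\sum_{k=0}^M[4k+1]\frac{(q;q^2)_k^4(cq,dq;q^2)_k}{(q^2;q^2)_k^4(q^2/c,q^2/d;q^2)_k}\bigg(\frac q{cd}\bigg)^k,\\[3pt]
H_M&=H_M(q;c,d)=\sum_{j=0}^Mh_j,\qquad
h_j=\frac{(q;q^2)_j^3(q/cd;q^2)_j}{(q^2;q^2)_j^2(q^2/c,q^2/d;q^2)_j}q^{2j}.
\end{align*}
With the creative microscoping method of Guo and Zudilin \cite{GuoZu}, Wei \cite[Theorem 1.1]{Wei} proved that, for positive odd $n$ and $M\in\{(n-1)/2,\,n-1\}$,
\begin{equation}\label{wei}
T_M\equiv[n]q^{(1-n)/2}\bigg\{1+\frac{(n^2-1)(1-q^n)^2}{24}\bigg\}H_{(n-1)/2}\pmod{[n]\Phi_n(q)^3}.
\end{equation}
The case $cd=q$ is the $q$-analogue of \eqref{long-a} due to Guo and Wang \cite{GW}. The case $c=d=1$ is a $q$-analogue of \eqref{long-b}, which Guo and Schlosser \cite{GS} had obtained modulo $[n]\Phi_n(q)^2$.

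Several refinements and variants have appeared since. Liu and Wang \cite{LW} gave a version in base $q^4$. Wei \cite{Wei2} reached the fifth power of $\Phi_n(q)$ for $(c,d)=(1,-1)$. Karmakar and Jana \cite{KJ} introduced a shift parameter modulo $\Phi_n(q)^3$, and reached $\Phi_n(q)^5$ for $c=d=1$ by inserting harmonic sums on the right. In these results a factor $\Phi_m(q)$ with $m\ne n$ occurs in the modulus at most once. Higher powers of such factors are known for the parameter-free sum $S_M$, through the Dwork-type congruences of Guo \cite{GuoDwork}.

Our first theorem determines the best possible modulus for a congruence of the shape \eqref{wei}. Let $\mathcal D_M$ be the set of odd integers $m>1$ such that the least nonnegative residue of $M$ modulo $m$ is at least $(m-1)/2$.

\begin{thm}\label{thm-a}
Let $M$ be any positive integer, and put
\[
P_M(q)=(1-q)\prod_{\substack{m\in\mathcal D_M\\ m\le M}}\Phi_m(q)^2\prod_{\substack{m\in\mathcal D_M\\ m>M}}\Phi_m(q)^4.
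\]
Then
\[
T_M\equiv S_MH_M\pmod{P_M(q)}.
\]
Conversely, suppose that $T_M\equiv\Omega H_M\pmod P$ for some $\Omega\in\mathbb Q(q)$ and some $P\in\mathbb Q[q]$ with $P(0)\ne0$. Then $P$ divides $P_M(q)$.
\end{thm}

If $n>1$ is odd and $M\in\{(n-1)/2,\,n-1\}$, then $\mathcal D_M$ contains every divisor $m>1$ of $n$, so $[n]^2\Phi_n(q)^2$ divides $P_M(q)$. For $n=9$ and $n=11$, the moduli $\Phi_3\Phi_9^4$ and $\Phi_{11}^4$ of \eqref{wei} are replaced by
\[
P_4=(1-q)\Phi_3^2\Phi_5^4\Phi_7^4\Phi_9^4,\qquad P_5=(1-q)\Phi_3^2\Phi_7^4\Phi_9^4\Phi_{11}^4.
\]
In general, $\prod_{m\in\mathcal D_M}\Phi_m(q)$ is the reduced numerator of $(q^3;q^2)_M/(q^2;q^2)_M$, up to sign. The factor that cancels divides $(q;q)_M$, so $\deg P_M>M^2$. The modulus in \eqref{wei} has degree less than $4n$.

The factors of $P_M(q)$ with $m>M$ can also be extracted from \eqref{wei} with $n=m$. Divisibility of such sums by the first power of $\Phi_m(q)$ for $m\in\mathcal D_M$ is a known phenomenon \cite{GW,GW2}. The new parts of Theorem \ref{thm-a} are the squares and the converse.

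Theorem \ref{thm-a} shows that a single partial sum cannot give the modulus $[n]^4$ when $n$ is composite. An explicit combination of partial sums does give it. Define
\[
\gamma_{M,i}=\gamma_{M,i}(q)=\frac{(q^3;q^2)_M^4}{(q^2;q^2)_M^4}\,
\frac{(q^2,q^{-2M},q^{2M+3};q^2)_i}{(q^3;q^2)_i^3}\,q^{2i-2M}.
\]

\begin{thm}\label{thm-b}
Let $m\in\mathcal D_M$, $N=(m-1)/2$ and $L=\lfloor M/m\rfloor$. Then, modulo $\Phi_m(q)^4$,
\begin{equation}\label{main-b}
T_M\equiv[m]q^{(1-m)/2}\sum_{l=0}^L\gamma_{L,l}(q^m)
\bigg\{1+\lambda_{L,l}\frac{(m^2-1)(1-q^m)^2}{24}\bigg\}H_{lm+N},
\end{equation}
where
\[
\lambda_{L,l}=4(L+1)(2L+1)(l+1)-(2l+1)(4l+3).
\]
This congruence remains true for $d=q/c$ and for $(c,d)=(1,\pm1)$. For indeterminate $c$ and $d$, no $\mathbb Q(q)$-linear combination of the sums $H_{lm+N}$ is congruent to $T_M$ modulo $\Phi_m(q)^5$.
\end{thm}

When $L=0$, the right-hand side of \eqref{main-b} is that of \eqref{wei} with $n=m$. Letting $m$ run over the divisors of $n$ larger than $1$, we obtain $T_{(n-1)/2}$ and $T_{n-1}$ modulo $[n]^4$, one cyclotomic factor at a time. This includes the $q$-analogue of the left-hand side of \eqref{long-b}.

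Both theorems come from the exact identities
\begin{equation}\label{exact}
T_M=\sum_{i=0}^M\gamma_{M,i}H_i,\qquad S_M=\sum_{i=0}^M\gamma_{M,i}.
\end{equation}
Section 2 lists consequences, among them a congruence modulo $[n]^3\Phi_n(q)^2$ in which both parameters are free. In Section 3 we prove \eqref{exact} and a version of Theorem \ref{thm-a} in an arbitrary base. Theorem \ref{thm-b} is proved in Section 4.

\section{Concrete $q$-supercongruences from Theorems \ref{thm-a} and \ref{thm-b}}

We begin with the valuations that are used repeatedly. The symbol $\chi(\cdot)$ equals $1$ if its argument is true and $0$ otherwise.

\begin{lem}\label{lem-basic}
Let $m=2N+1\in\mathcal D_M$. Write $M=Lm+M'$ and $j=lm+j'$ with $0\le M',j'<m$. Then
\begin{align}
v_m(h_j)&=l+3\chi(j'>N),\label{vh}\\
v_m(\gamma_{M,j})&\ge4-3\chi(j'\ge N)+\chi(j'>M'),\label{vg}\\
\gamma_{L,l}(q^m)&\equiv\gamma_{L,l}(q^{m^2})\equiv\gamma_{L,l}(1)\pmod{\Phi_m(q)^2}.\label{even}
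\end{align}
\end{lem}

\begin{proof}
Since $\gamma_{M,j}=0$ for $j>M$, the first two relations are the case $t=2$, $r=1$ of Lemma \ref{lem-val} below. For the third, put $\{k\}=q^{-k/2}-q^{k/2}$. Let $\{k\}!!=\{k\}\{k-2\}\cdots$, where the product runs over positive arguments. Substituting $1-q^k=q^{k/2}\{k\}$ in the definition, we find that the powers of $q$ cancel and
\begin{equation}\label{sym}
\gamma_{M,i}=\frac{(-1)^i}{\{1\}}\,
\frac{\{2M+1\}!!^3\,\{2M+2i+1\}!!\,\{2i\}!!}{\{2M\}!!^3\,\{2M-2i\}!!\,\{2i+1\}!!^3}
\qquad(0\le i\le M).
\end{equation}
The numerator and the denominator each have $4M+2i+4$ factors. Hence $\gamma_{M,i}(q)$ is regular at $q=1$ and invariant under $q\mapsto1/q$. Its derivative at $q=1$ therefore vanishes, which gives \eqref{even}.
\end{proof}

With the truncations of \eqref{wei}, Theorem \ref{thm-a} takes the following form.

\begin{cor}\label{cor-a}
Let $n>1$ be odd and $M\in\{(n-1)/2,\,n-1\}$. Then
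\[
T_M\equiv S_MH_{(n-1)/2}\pmod{[n]^2\Phi_n(q)^2}.
\]
\end{cor}

\begin{proof}
It remains to discard the terms $S_Mh_j$ with $(n-1)/2<j<n$. By \eqref{exact} and \eqref{vg} we have $S_M\equiv0\pmod{[n]}$. By \eqref{vh} we have $h_j\equiv0\pmod{[n]\Phi_n(q)^2}$ for these $j$.
\end{proof}

The change of multiplier is necessary. Let $m\mid n$ with $1<m<n$, and let $L=\lfloor M/m\rfloor$. Theorem \ref{thm-b} with $d=q/c$ gives
\[
S_M\equiv S_L(1)\,[m]q^{(1-m)/2}\pmod{\Phi_m(q)^2},
\]
whereas the multiplier in \eqref{wei} is congruent to $(n/m)[m]q^{(1-m)/2}$. Since $(\frac12)_l^2/l!^2\le1/(2l+1)$, we have $S_L(1)<L+1\le n/m$. Also $v_m(H_{(n-1)/2})=0$ by Lemma \ref{lem-ind} below. Thus \eqref{wei} itself fails modulo $\Phi_m(q)^2$.

From \eqref{exact} we get
\begin{equation}\label{diff}
T_M-S_MH_M=-\sum_{j=1}^Mh_j\sum_{i=0}^{j-1}\gamma_{M,i}.
\end{equation}
By \eqref{vg}, the inner sum has $v_m\ge4$ for $j\le(m-1)/2$, and $v_m\ge1$ for all $j$. So Corollary \ref{cor-a} survives every specialization that does not lower the valuations \eqref{vh}. This applies to the five $q$-analogues of \eqref{long-a} in \cite[Section 2]{Wei}, where $c,d\in\{-1,0,\infty\}$. For $c=d=-1$ we even have $v_m(h_j)\ge2$ whenever $j>(m-1)/2$, and this gives a larger modulus.

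\begin{cor}
Let $n>1$ be odd and $M\in\{(n-1)/2,\,n-1\}$. Then, modulo $[n]^3\Phi_n(q)$,
\[
\sum_{k=0}^M[4k+1]\frac{(q;q^2)_k^2(q^2;q^4)_k^2}{(q^2;q^2)_k^2(q^4;q^4)_k^2}q^k
\equiv S_M\sum_{j=0}^{(n-1)/2}\frac{(q;q^2)_j^4}{(q^4;q^4)_j^2}q^{2j}.
\]
\end{cor}

If we admit a double sum whose terms do not depend on $n$, as is done in \cite{KJ} for $c=d=1$, we reach the fifth power of $\Phi_n(q)$ with both parameters free.

\begin{cor}
Let $n=2M+1>1$. Then, modulo $[n]^3\Phi_n(q)^2$,
\[
T_M\equiv S_MH_M-q^{1-n}\frac{(q^3;q^2)_M^4}{(q^2;q^2)_M^4}
\sum_{j=1}^Mh_j\sum_{i=0}^{j-1}\frac{(q^2;q^2)_i^2\,q^{2i}}{(q;q^2)_i^2\,[2i+1]^3}.
\]
\end{cor}

\begin{proof}
By \eqref{diff}, the left side minus the right side equals
\[
\sum_{j=1}^Mh_j\sum_{i=0}^{j-1}\gamma_{M,i}(\rho_i-1),\qquad
\rho_i=\frac{(q,q^2;q^2)_i}{(q^{1-n},q^{2+n};q^2)_i}.
\]
Let $m=2N+1>1$ divide $n$. Then $v_m(\rho_i)=0$, and $\rho_i\equiv1\pmod{\Phi_m(q)}$ for $i\le N$. Consider the three ranges $j\le N$, $N<j\le m+N$ and $j>m+N$. By \eqref{vg} with $M'=N$, the inner sum has valuation at least $5$, $2$ and $1$ in them, respectively. By \eqref{vh}, $h_j$ has valuation at least $0$, $1$ and $2$. So every term has $v_m\ge3$. For $m=n$ only the first range occurs, and every term has $v_n\ge5$.
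\end{proof}

We turn to Theorem \ref{thm-b}. For indeterminate $c$ and $d$ it gives the error in Theorem \ref{thm-a} in a short form.

\begin{cor}
With the notation of Theorem \ref{thm-b}, modulo $\Phi_m(q)^4$,
\begin{align*}
T_M&\equiv S_MH_M-[m]q^{(1-m)/2}\frac{(\frac32)_L^4}{L!^4}\\
&\qquad\qquad\times\bigg\{H_M-H_N-\frac{4L(2L+3)}{27}\big(H_M-H_{m+N}\big)\bigg\}.
\end{align*}
\end{cor}

\begin{proof}
Multiply the case $d=q/c$ of \eqref{main-b} by $H_M$, and subtract it from \eqref{main-b}. By \eqref{vh} we have $v_m(H_M-H_{lm+N})\ge\min(l+1,3)$ for $l\le L$. Hence only $l=0$ and $l=1$ contribute. In these two terms the braces may be replaced by $1$, and \eqref{even} may be applied. Finally, $\gamma_{L,0}(1)=(\frac32)_L^4/L!^4$ and $\gamma_{L,1}(1)/\gamma_{L,0}(1)=-4L(2L+3)/27$.
\end{proof}

A product formula holds modulo $\Phi_m(q)^3$ if the multiplier may depend on $c^m$ and $d^m$. The base $q^{m^2}$ appears in it as in Straub's congruences for $q$-Ap\'ery numbers \cite{Straub}.

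\begin{cor}
With the notation of Theorem \ref{thm-b},
\[
T_M(q;c,d)\equiv[m]q^{(1-m)/2}\,T_L(q^{m^2};c^m,d^m)\,H_N(q;c,d)\pmod{\Phi_m(q)^3}.
\]
\end{cor}

\begin{proof}
Let a tilde denote the substitution $(q,c,d)\mapsto(q^{m^2},c^m,d^m)$. By \eqref{main-b}, \eqref{even} and \eqref{exact}, it is enough to prove that $H_{lm+N}\equiv H_N\tilde H_l\pmod{\Phi_m(q)^2}$ for $l\ge1$.

For $j\le N$ we have $h_{m+j}/h_m\equiv h_j\pmod{\Phi_m(q)}$. So \eqref{vh} gives $H_{lm+N}\equiv H_N(1+h_m)$ modulo $\Phi_m(q)^2$. Since $v_m(\tilde h_j)=j$, we also have $\tilde H_l\equiv1+\tilde h_1$. At a primitive $m$-th root of unity $\zeta$ we have $(x;\zeta^2)_m=1-x^m$, and both $h_m/(1-q^m)$ and $\tilde h_1/(1-q^m)$ take the value
\[
\frac m4\,\frac{1-(cd)^{-m}}{(1-c^{-m})(1-d^{-m})}.
\]
Thus $h_m\equiv\tilde h_1\pmod{\Phi_m(q)^2}$.
\end{proof}

\section{The optimal modulus in an arbitrary base}

Fix coprime integers $t\ge2$ and $r$, with $r>0$ if $t=2$. Put $Q=q^t$ and $a=q^r$. Our assumptions ensure that $(a;Q)_j$ and $(a^2;Q)_j$ are nonzero. Define
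\begin{align*}
w_k&=[2tk+r]\frac{(a;Q)_k^4}{(Q;Q)_k^4}\bigg(\frac Q{a^2}\bigg)^k,&
f_k&=\frac{(ac,ad;Q)_k}{(Q/c,Q/d;Q)_k}\bigg(\frac Q{acd}\bigg)^k,\\[3pt]
\alpha_j&=\frac{(a;Q)_j^3}{(Q,a^2;Q)_j},&
\beta_j&=\frac{(Q/acd;Q)_j}{(Q/c,Q/d;Q)_j}Q^j.
\end{align*}
In this section we extend the earlier notation by setting
\begin{gather*}
S_M=\sum_{k=0}^Mw_k,\qquad T_M=\sum_{k=0}^Mw_kf_k,\qquad H_M=\sum_{j=0}^M\alpha_j\beta_j,\\[3pt]
\gamma_{M,i}=\frac{(a;Q)_{M+1}^4}{(1-q)(Q;Q)_M^4}\,
\frac{(a^2,Q^{-M},aQ^{M+1};Q)_i}{(a;Q)_{i+1}^3}\,\frac{Q^i}{a^{2M}},\qquad
\sigma_{M,j}=\sum_{i=j}^M\gamma_{M,i}.
\end{gather*}
The quantities of Section 1 correspond to $t=2$, $r=1$. We also put
\[
\psi_j(k)=\frac{(Q^{-k},aQ^k;Q)_j}{(Q;Q)_j}.
\]
This is a Laurent polynomial in $q$, and it vanishes for $j>k$.

The first lemma contains \eqref{exact}. Its proof combines a telescoping of $q$-WZ type, a method applied to $S_M$ in \cite{GW}, with the expansion that starts the classical proof of Watson's transformation \cite[Section 2.2]{Gasper}.

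\begin{lem}\label{lem-exact}
For all integers $M,j\ge0$,
\begin{equation}\label{moment}
\sum_{k=0}^Mw_k\psi_j(k)=\alpha_j\sigma_{M,j}.
\end{equation}
Consequently $S_M=\sigma_{M,0}$ and
\begin{equation}\label{expansion}
T_M=\sum_{j=0}^M\alpha_j\sigma_{M,j}\beta_j=\sum_{i=0}^M\gamma_{M,i}H_i.
\end{equation}
\end{lem}

\begin{proof}
Put $\gamma_{-1,0}=0$. We claim that, for $0\le j\le k$,
\begin{equation}\label{wz}
w_k\bigg(\frac{\psi_j(k)}{\alpha_j}-\frac{\psi_{j+1}(k)}{\alpha_{j+1}}\bigg)=\gamma_{k,j}-\gamma_{k-1,j}.
\end{equation}
Write $x=Q^k$ and $y=Q^j$, and divide both sides by
\[
\frac{(a;Q)_k^4}{(1-q)(Q;Q)_k^4}\bigg(\frac Q{a^2}\bigg)^k\frac{(a^2,Q^{-k},aQ^k;Q)_j}{(a;Q)_{j+1}^3}.
\]
Then \eqref{wz} becomes
\begin{align*}
&(1-ax^2)\big\{(1-ay)^3-(1-a^2y)(1-y/x)(1-axy)\big\}\\
&\qquad=\frac yx(1-ax)^3(1-axy)+a^2y(1-x)^3(1-y/x).
\end{align*}
Both sides expand to
\[
(1-ax^2)\big\{(1/x+ax+a^2-3a)y+(3a^2-a-a^2/x-a^3x)y^2\big\},
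\]
so the claim holds.

Let $\mu_j$ be the left side of \eqref{moment}. Summing \eqref{wz} over $j\le k\le M$ and using $\gamma_{j-1,j}=0$, we obtain $\mu_j/\alpha_j-\mu_{j+1}/\alpha_{j+1}=\gamma_{M,j}$. Since $\mu_j=0$ for $j>M$, this proves \eqref{moment}. Finally, \eqref{saal} says that $f_k=\sum_j\beta_j\psi_j(k)$, and \eqref{expansion} follows.
\end{proof}

The second lemma allows us to test a congruence one coefficient at a time.

\begin{lem}\label{lem-ind}
Let $\pi\in\mathbb Q[q]$ be irreducible with $\pi(0)\ne0$, and let $u_0,\dots,u_M\in\mathbb Q(q)$. Then
\[
v_\pi\bigg(\sum_{j=0}^Mu_j\beta_j\bigg)=\min_jv_\pi(u_j).
\]
\end{lem}

\begin{proof}
At a root $\xi$ of $\pi$, each $\beta_j$ specializes to an element of $\mathbb C(c,d)$. It suffices to show that these elements are linearly independent over $\mathbb C$. As $c\to\infty$, the $j$-th one tends to $\xi^{tj}/(\xi^t/d;\xi^t)_j$. This limit vanishes to order exactly $j$ at $d=0$, which proves the independence.
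\end{proof}

For $m>1$ coprime to $t$, define $N_m$ by $tN_m+r\equiv0\pmod m$ and $0\le N_m<m$. Let $\mathcal D_M$ be the set of those $m$ for which the least nonnegative residue of $M$ modulo $m$ is at least $N_m$. Each such $m$ divides one of $r,r+t,\dots,r+tM$, so $\mathcal D_M$ is finite.

\begin{lem}\label{lem-val}
Let $m\in\mathcal D_M$ and $N=N_m$, and let $N'$ be the least nonnegative residue of $2N$ modulo $m$. Write $M=Lm+M'$ and $j=lm+j'$ with $0\le M',j'<m$. Then
\begin{align}
v_m(\alpha_j)&=l+3\chi(j'>N)-\chi(j'>N'),\label{val-a}\\
v_m(\gamma_{M,j})&\ge4-3\chi(j'\ge N)+\chi(j'>N')+\chi(j'>M')\qquad(j\le M),\label{val-b}
\end{align}
with equality in \eqref{val-b} if $M'=N$. Moreover, with $M_0=Lm+N$,
\begin{equation}\label{val-c}
v_m(\sigma_{M,j}-\sigma_{M_0,j})\ge4-v_m(\alpha_j).
\end{equation}
\end{lem}

\begin{proof}
For $k\ne0$ we have $v_m(1-q^k)=\chi(m\mid k)$. Let $z$ be a power of $q$, and choose $0\le b<m$ with $zQ^b\equiv1\pmod{\Phi_m(q)}$. If $(z;Q)_j\ne0$, then
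\[
v_m\big((z;Q)_j\big)=l+\chi(j'>b).
\]
For $z=Q,\,a,\,a^2,\,Q^{-M}$ we have $b=m-1,\,N,\,N',\,M'$, respectively. For $z=aQ^{M+1}$ we have $b=m-1$ when $M'=N$. Likewise $v_m((a;Q)_{j+1})=l+\chi(j'\ge N)$, and in particular
\begin{equation}\label{val-d}
v_m\bigg(\frac{(a;Q)_{M+1}}{(Q;Q)_M}\bigg)=\chi(M'\ge N).
\end{equation}
This last formula holds for every $m>1$ coprime to $t$. Adding up the valuations gives \eqref{val-a} and \eqref{val-b}. The same count shows that $v_m(w_k)\ge4$ for $M_0<k\le M$, so \eqref{val-c} follows from \eqref{moment}.
\end{proof}

The main result of this section is the following.

\begin{thm}\label{thm-c}
Let $M\ge1$, and for $m\in\mathcal D_M$ put
\[
\varepsilon_m=\begin{cases}
2,&\text{if } m\le M,\\
3,&\text{if } m>M \text{ and } M>2N_m,\\
4,&\text{if } m>M \text{ and } M\le2N_m.
\end{cases}
\]
Let $P\in\mathbb Q[q]$ with $P(0)\ne0$. There exists $\Omega\in\mathbb Q(q)$ such that
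\begin{align*}
&\sum_{k=0}^M[2tk+r]\frac{(q^r;q^t)_k^4(cq^r,dq^r;q^t)_k}{(q^t;q^t)_k^4(q^t/c,q^t/d;q^t)_k}\bigg(\frac{q^{2t-3r}}{cd}\bigg)^k\\[3pt]
&\qquad\equiv\Omega\sum_{j=0}^M\frac{(q^r;q^t)_j^3(q^{t-r}/cd;q^t)_j}{(q^t,q^{2r},q^t/c,q^t/d;q^t)_j}q^{tj}\pmod P
\end{align*}
if and only if $P$ divides $(1-q)\prod_{m\in\mathcal D_M}\Phi_m(q)^{\varepsilon_m}$. In that case one may take $\Omega=S_M$, provided that $2N_m<m$ for all $m\in\mathcal D_M$.
\end{thm}

\begin{proof}
Abbreviate $\sigma_j=\sigma_{M,j}$. By \eqref{expansion} and Lemma \ref{lem-ind},
\begin{equation}\label{min}
v_\pi(T_M-\Omega H_M)=\min_{0\le j\le M}v_\pi\big(\alpha_j(\sigma_j-\Omega)\big).
\end{equation}
For $m\in\mathcal D_M$ we keep the notation of Lemma \ref{lem-val} and put $\delta=\chi(2N\ge m)$. Thus $N'=2N$ if $\delta=0$, and $N'<N$ if $\delta=1$.

\medskip\noindent\emph{Sufficiency.}
Fix $m\in\mathcal D_M$ and let $u_j=\alpha_j(\sigma_j-\sigma_N)$. If $j\le N$, then $u_j=\sum_{j\le i<N}\alpha_j\gamma_{M,i}$. Each term of this sum has valuation at least $4+\chi(i>N')-\chi(j>N')\ge4$.

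Now let $j>N$. By \eqref{val-b}, every $\gamma_{M,i}$ has valuation at least $1+\delta$. By \eqref{val-a},
\[
v_m(\alpha_j)=3-\delta-\chi(j>2N)\quad(N<j<m),\qquad v_m(\alpha_j)\ge1-\delta\quad(j\ge m).
\]
Hence $v_m(u_j)\ge4-\chi(j>2N)$ for $j<m$, and $v_m(u_j)\ge2$ for $j\ge m$. This proves that
\[
T_M\equiv\sigma_{N_m}H_M\pmod{\Phi_m(q)^{\varepsilon_m}}.
\]
Since $v_1(\alpha_j)=j$ and $v_1(\gamma_{M,i})=0$ for $i\le M$, we also have $T_M\equiv\sigma_0H_M\pmod{1-q}$.

By the Chinese remainder theorem, there is a polynomial $\Omega$ congruent to $\sigma_0$ modulo $1-q$ and to $\sigma_{N_m}$ modulo $\Phi_m(q)^5$ for every $m\in\mathcal D_M$. This $\Omega$ has the required property, because $v_1(H_M)\ge0$ and $v_m(H_M)\ge-\delta$. If $\delta=0$ for all $m$, then $\Omega=\sigma_0=S_M$ works as well, since $v_m(\sigma_0-\sigma_N)\ge4$.

\medskip\noindent\emph{Necessity.}
For every $\Omega$ and all $0\le j<k\le M$, formula \eqref{min} implies
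\begin{equation}\label{pair}
v_\pi(T_M-\Omega H_M)\le\max\{v_\pi(\alpha_j),v_\pi(\alpha_k)\}+v_\pi(\sigma_j-\sigma_k).
\end{equation}
First take $(j,k)=(0,1)$, and put $E=(a;Q)_{M+1}/(Q;Q)_M$. The right side of \eqref{pair} is then the larger of the valuations of
\[
\gamma_{M,0}=\frac{E^4a^{-2M}}{(1-q)(1-a)^3}\quad\text{and}\quad
\alpha_1\gamma_{M,0}=\frac{E^4a^{-2M}}{(1-q)(1-Q)(1-a^2)}.
\]
It equals $1$ for $\pi=\Phi_1$, and it is at most $4v_\pi(E)$ for every $\pi$ with $\pi(0)\neq0$. Apart from $q$, the irreducible factors of $(a;Q)_{M+1}$ are polynomials $\Phi_m(q)$ with $m$ coprime to $t$. By \eqref{val-d}, $P$ must therefore divide $(1-q)\prod_{m\in\mathcal D_M}\Phi_m(q)^4$. It remains to treat the two cases in which $\varepsilon_m<4$.

Suppose that $m\le M$. Then $m+N\le M_0$, and we take $(j,k)=(N,m+N)$. Here $v_m(\alpha_j)=-\delta$ and $v_m(\alpha_k)=1-\delta$. In the sum
\[
\sigma_{M_0,N}-\sigma_{M_0,m+N}=\sum_{i=N}^{m+N-1}\gamma_{M_0,i},
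\]
the first term has valuation exactly $1+\delta$ and all others have larger valuation, by \eqref{val-b}. By \eqref{val-c}, replacing $M_0$ by $M$ changes this difference by a quantity of valuation at least $3+\delta$. So the bound in \eqref{pair} is $(1-\delta)+(1+\delta)=2$.

Suppose that $2N<M<m$. Then $\delta=0$ and $M_0=N$, and we take $(j,k)=(N,2N+1)$. Here $v_m(\alpha_j)=0$ and $v_m(\alpha_k)=2$. The difference $\sigma_{M_0,j}-\sigma_{M_0,k}=\gamma_{N,N}$ has valuation $1$. Replacing $M_0$ by $M$ changes it by a quantity of valuation at least $2$. So the bound in \eqref{pair} is $3$.
\end{proof}

Whenever $M=N_n\ge1$, the optimal modulus in Theorem \ref{thm-c} is a multiple of $[n]^2\Phi_n(q)^2$. The series of Liu and Wang \cite{LW} is the case $t=4$, $r=1$, $M=(n-1)/4$.

\begin{proof}[Proof of Theorem \ref{thm-a}]
Take $t=2$ and $r=1$ in Theorem \ref{thm-c}. Then $2N_m=m-1$. Hence the exponent $3$ never occurs, and $\Omega=S_M$ is admissible.
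\end{proof}

The exponents in Corollary \ref{cor-a} are also best possible for $M=n-1$, whatever multiplier in $\mathbb Q(q)$ is used. Indeed, for the divisors $m$ of $n$, the necessity proof uses only the coefficients of $\beta_j$ with $j\le(n-1)/2$.

\section{Proof of Theorem \ref{thm-b}}

We return to $t=2$, $r=1$. In the next two lemmas, $m=2N+1>1$, $0\le l\le L$, and
\[
M=Lm+N,\qquad i=lm+N,\qquad X=2L+1,\qquad Y=2l+1.
\]
Thus $2M+1=Xm$ and $2i+1=Ym$. With $\{k\}$ as in \eqref{sym}, define
\[
G(u)=\prod_{k=1}^N\{um+2k\}=q^{-umN/2-N(N+1)/2}(q^{2+um};q^2)_N\qquad(u\in\mathbb Z).
\]

\begin{lem}\label{lem-F}
We have
\[
\sum_{s=0}^N\frac{\gamma_{M,i+s}}{\gamma_{M,i}}\equiv\frac{G(X+2Y)G(X-Y)}{G(0)G(3Y)}\pmod{\Phi_m(q)^3}.
\]
\end{lem}

\begin{proof}
With $x=q^{Xm}$ and $y=q^{Ym}$, the left side is
\[
\sum_{s=0}^N\frac{(qy,qxy,y/x;q^2)_s}{(q^2y;q^2)_s^3}q^{2s}.
\]
Consider a product of a fixed number of factors $(zu;q^2)_s$, where $z$ is a fixed power of $q$ and each $u$ is a power of $q^m$. The identity
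\[
(1-zu_1)(1-zu_2)-(1-z)(1-zu_1u_2)=z(1-u_1)(1-u_2)
\]
shows that, modulo $\Phi_m(q)^2$, it depends only on the product of the $u$'s. Hence, modulo $\Phi_m(q)^2$,
\[
(qy,qxy;q^2)_s\equiv(q^{1-m},q^{1+m}xy^2;q^2)_s,\qquad
(q^2y;q^2)_s^3\equiv(q^2,q^2,q^2y^3;q^2)_s.
\]
For $s\le N$ the denominators are coprime to $\Phi_m(q)$, and each term with $s\ge1$ has the factor $1-y/x\equiv0\pmod{\Phi_m(q)}$. Modulo $\Phi_m(q)^3$, the sum is therefore congruent to
\[
\sum_{s=0}^N\frac{(q^{1-m},q^{1+m}xy^2,y/x;q^2)_s}{(q^2,q^2,q^2y^3;q^2)_s}q^{2s}
=\frac{(q^2xy^2,q^2x/y;q^2)_N}{(q^2,q^2y^3;q^2)_N}\Big(\frac yx\Big)^N.
\]
Here we used \eqref{saal} in base $q^2$, with $k=N$, $a=b=q^2xy^2$ and $e=q^2x/y$. The last expression is the stated quotient.
\end{proof}

\begin{lem}\label{lem-block}
Modulo $\Phi_m(q)^4$,
\[
\sum_{s=0}^N\gamma_{M,i+s}\equiv[m]q^{(1-m)/2}\gamma_{L,l}(q^m)
\bigg\{1+\lambda_{L,l}\frac{(m^2-1)(1-q^m)^2}{24}\bigg\}.
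\]
\end{lem}

\begin{proof}
For $s\ge0$, let $A(s)$ be the product of $\{k\}$ over all $0<k<sm$ with $m\nmid k$ and $k\equiv s\pmod2$. Let $B(s)$ be the same product with $k\not\equiv s\pmod2$. In \eqref{sym}, separate the factors $\{k\}$ with $m\mid k$ from the others. Since $(-1)^i=(-1)^{l+N}$ and $\{m\}/\{1\}=[m]q^{(1-m)/2}$, this gives
\begin{equation}\label{split}
\gamma_{M,i}=[m]q^{(1-m)/2}\gamma_{L,l}(q^m)\,U,\qquad
U=(-1)^N\frac{A(X)^3B(X+Y)B(Y)}{B(X)^3A(X-Y)A(Y)^3}.
\end{equation}

The integers strictly between $um$ and $(u+1)m$ fall into two parity classes, namely $um+2k$ and $(u+1)m-2k$ with $1\le k\le N$. These classes contribute $G(u)$ and $(-1)^NG(-u-1)$, respectively. Therefore
\begin{align*}
A(s)&=(-1)^{N\lceil s/2\rceil}\,G(-s)G(2-s)\cdots G(s-2),\\
B(s)&=(-1)^{N\lfloor s/2\rfloor}\,G(1-s)G(3-s)\cdots G(s-1).
\end{align*}
In $U$ these signs combine to $(-1)^N$ and cancel the sign in front, because
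\[
3(L+1)+(L+l+1)+l-3L-(L-l)-3(l+1)=1.
\]

To a product $\prod_uG(u)^{e_u}$ attach the triple $(\sum e_u,\ \sum e_uu,\ \sum e_uu^2)$. Signs apart, the triples of $A(s)$ and $B(s)$ are
\[
\big(s,\,-s,\,(s^3+2s)/3\big)\quad\text{and}\quad\big(s,\,0,\,(s^3-s)/3\big).
\]
Let $F$ be the quotient on the right in Lemma \ref{lem-F}. The triples of $U$ and $F$ are then
\[
\big(0,\,2Y-2X,\,2X^2Y+2X-2Y\big)\quad\text{and}\quad\big(0,\,2X-2Y,\,2X^2+2XY-4Y^2\big).
\]
Since $\lambda_{L,l}=X(X+1)(Y+1)-Y(2Y+1)$, the triple of $UF$ is $(0,0,2\lambda_{L,l})$.

Now let $\zeta$ be a primitive $m$-th root of unity, and put $q=\zeta e^z$ and $q^{1/2}=\zeta^{(m+1)/2}e^{z/2}$. On $\mathbb Q(q)$, the valuation $v_m$ is the order of vanishing at $z=0$. With $\tau=umz/2$ and $C_k=(1+q^{2k})/(1-q^{2k})$, we have
\[
\log\frac{\{um+2k\}}{\{2k\}}=\log(\cosh\tau-C_k\sinh\tau)=-C_k\tau+\frac{1-C_k^2}2\tau^2+O(z^3).
\]
At $z=0$ the classical cosecant sum gives
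\[
\sum_{k=1}^N(1-C_k^2)=\sum_{k=1}^N\frac{-4\zeta^{2k}}{(1-\zeta^{2k})^2}
=\frac12\sum_{k=1}^{m-1}\frac1{\sin^2(k\pi/m)}=\frac{m^2-1}6.
\]
Hence
\[
\log\frac{G(u)}{G(0)}=-u\,\frac{mz}2\sum_{k=1}^NC_k+u^2\,\frac{(m^2-1)m^2z^2}{48}+O(z^3).
\]
The factors $G(0)$ and the terms linear in $u$ cancel in $UF$, and so
\[
UF=1+\lambda_{L,l}\frac{(m^2-1)m^2z^2}{24}+O(z^3).
\]
As $m^2z^2=(1-q^m)^2+O(z^3)$, the lemma follows from \eqref{split} and Lemma \ref{lem-F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-b}]
The proof of \eqref{main-b} uses the parameters $c$ and $d$ only through the inequalities
\begin{equation}\label{hyp}
v_m(f_k)\ge0,\qquad v_m(h_j)\ge2\chi(j'>N),
\end{equation}
where $j'$ is the least nonnegative residue of $j$ modulo $m$. They hold for indeterminate $c,d$, by \eqref{vh}. They hold for $d=q/c$, where $f_k=1$ and $h_j=0$ for $j\ge1$. They also hold for $(c,d)=(1,\pm1)$, because $(q;q^2)_j/(q^2;q^2)_j$ has valuation $\chi(j'>N)$ and every $1+q^k$ is coprime to $\Phi_m(q)$.

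Since $v_m(w_kf_k)\ge4$ for $Lm+N<k\le M$, we may assume that $M=Lm+N$. Consider the term $\gamma_{M,j}H_j$ of \eqref{exact}, with $j=lm+j'$. If $j'<N$, it vanishes modulo $\Phi_m(q)^4$, by \eqref{vg} and \eqref{hyp}. If $j'>N$, then both $\gamma_{M,j}$ and $H_j-H_{lm+N}$ vanish modulo $\Phi_m(q)^2$. Recalling that $\gamma_{M,j}=0$ for $j>M$, we obtain
\[
T_M\equiv\sum_{l=0}^LH_{lm+N}\sum_{s=0}^N\gamma_{M,lm+N+s}\pmod{\Phi_m(q)^4}.
\]
Lemma \ref{lem-block} now gives \eqref{main-b}.

Finally, let $M$ be arbitrary with $m\in\mathcal D_M$. Suppose that $T_M\equiv\sum_l\Omega_lH_{lm+N}\pmod{\Phi_m(q)^5}$ with $\Omega_l\in\mathbb Q(q)$. Because $N\ge1$, each $H_{lm+N}$ contains the terms $\beta_0$ and $\alpha_1\beta_1$, and $v_m(\alpha_1)=0$. By \eqref{expansion} and Lemma \ref{lem-ind}, both $\sigma_{M,0}$ and $\sigma_{M,1}$ are congruent to $\sum_l\Omega_l$ modulo $\Phi_m(q)^5$. But their difference $\gamma_{M,0}$ has valuation exactly $4$, by \eqref{val-d}. This contradiction completes the proof.
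\end{proof}

\end{document}
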